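\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\bar{\mathcal U}}

\begin{document}

\title{Simulating a quantum sensor in a many-spin bath: one-clean-qubit completeness of NV--spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the computational complexity of simulating a nitrogen-vacancy (NV) sensor in a many-spin environment. Estimating its Ramsey or Hahn-echo signal to inverse-polynomial precision is shown to be complete for the one-clean-qubit class DQC1. This holds for an unpolarized bath and for every fixed partial polarization. Hardness already occurs when the sensor couples to the end of a static spin chain with uniform flip-flop couplings, local fields and a single Ising bond. Without that bond the signal is a classically computable determinant, so the number of bonds is optimal. It follows that infinite-temperature correlation functions of static impurity models are DQC1-hard with four interacting modes, where a logarithmically growing number was used before. When a second NV center is added, predicting the outcome of the Peres--Horodecki or CHSH test on the pair is also DQC1-complete.
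\end{abstract}

\maketitle

\section{Introduction}

A quantum simulator is most valuable when the process it emulates is out of reach of classical computers \cite{Feynman1982,Lloyd1996}. A large Hilbert space does not guarantee this, since commuting and free-fermion models can be solved efficiently at any size. Firm evidence comes from showing that the quantity of interest is as hard to estimate as the output of a whole class of quantum computations.

Quantum sensing offers a natural target for simulation. The sensitivity of the nitrogen-vacancy (NV) center in diamond is limited by the surrounding spins, whose effect is measured with Ramsey and Hahn-echo sequences \cite{Degen2017,Doherty2013}. L\'opez-Garc\'ia, Vasilakou and Cerrillo \cite{Source} recently emulated a sensor and one impurity with two transmons. They measured the loss of coherence and, for two NV centers, found entanglement without a CHSH violation. They also proposed extending the method to many-spin environments, whose classical intractability they argued from the dimension of the Hilbert space.

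The relevant model of computation for a clean sensor in a mixed bath is the one-clean-qubit model, DQC1 \cite{Knill1998,Shor2008}, which is widely believed to have no efficient classical simulation. It can measure fidelity decay \cite{Poulin2004}, and infinite-temperature correlation functions of general circuits are complete for it \cite{Moulik2024}. A spin bath, however, is not driven by a circuit. The usual way of making a circuit autonomous in this setting needs terms acting on logarithmically many qubits \cite{Brandao2008,Cade2018,Ji2026}.

The closest results concern impurity models, that is, free fermions with a few interacting modes. Arunachalam \emph{et al.} \cite{Arunachalam2026} proved that a static impurity of constant size is universal when the program is supplied in the initial state (see also Refs.~\cite{Brod2014,Pham2026}). At infinite temperature the state carries no program. In that regime Jiang \emph{et al.} \cite{Jiang2026} obtained DQC1-completeness for time-dependent Hamiltonians. Reference~\cite{RealTime2026} obtained it for static Hamiltonians with a number of impurity orbitals logarithmic in the bath size, and proved hardness for a single orbital at finite temperature.

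In this work, we prove that the many-spin simulation proposed in Ref.~\cite{Source} solves a DQC1-complete problem. Hardness holds for a static nearest-neighbor chain with one Ising bond, for every fixed sequence of commensurate $\pi$ pulses and for every fixed uniform polarization short of saturation. The bath is neither initialized nor driven. To our knowledge, this is also the first infinite-temperature hardness result for a static impurity of constant size. We then extend the classification to the purity, Peres--Horodecki and CHSH tests.

Section~\ref{sec:model} introduces the environment, the pulse sequences and the simulation task. Section~\ref{sec:method} shows how to write a circuit into a spin chain. The results are derived in Sect.~\ref{sec:results}, and Sect.~\ref{sec:conclusion} discusses their scope.

\section{NV Sensors in Many-Spin Environments}
\label{sec:model}

\subsection{Sensor and Spin Environment}

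We keep two levels $s=0,1$ of the NV center. The bath consists of $N$ spins $1/2$ with $n_x=\ket{1}\!\bra{1}_x$. In the secular approximation, its Hamiltonian for sensor state $s$ is
\begin{align}
H_s={}&\sum_{x<x'}\big[J_{xx'}(\sigma_x^+\sigma_{x'}^-+\hc)+U_{xx'}n_xn_{x'}\big]\nonumber\\
&+\sum_x(h_x+sA_x)n_x .
\label{eq:general}
\end{align}
Up to local fields, $sA_xn_x$ is the $S_zI_z$ coupling of Ref.~\cite{Source}. Our hard instances belong to the much smaller family
\begin{align}
H_s={}&J\sum_{x=1}^{N-1}(\sigma_x^+\sigma_{x+1}^-+\hc)+\sum_{x=1}^N h_xn_x\nonumber\\
&+Un_3n_4+sAn_1 .
\label{eq:chain}
\end{align}
The bath starts in the state
\be
\rho_B=\big[(1-\nu)\ket{0}\!\bra{0}+\nu\ket{1}\!\bra{1}\big]^{\otimes N},
\ee
where $\nu\in(0,1)$ is a fixed rational number and $\nu=1/2$ is the unpolarized case. We write $\alpha=2\nu(1-\nu)$. Note that $\rho_B$ is a function of the conserved quantity $\sum_xn_x$.

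\subsection{Ramsey, Hahn echo and longer sequences}

A $\pi/2$ pulse prepares the sensor in an equal superposition. It then evolves during $M$ intervals of length $\tau$, with ideal $\pi$ pulses between some of them. One branch of the superposition follows a pattern $(s_1,\dots,s_M)$ and the other follows its complement. Ramsey, Hahn echo and two-pulse Carr--Purcell correspond to $(1)$, $(1,0)$ and $(1,0,0,1)$. The coherence read out by the last $\pi/2$ pulse is
\be
W=\Tr\big(\rho_B\,\bU^\dagger\cU\big),\qquad
\cU=e^{-iH_{s_M}\tau}\cdots e^{-iH_{s_1}\tau},
\label{eq:W}
\ee
where $\bU$ is the propagator of the complementary pattern. The switching function is $y(t)=2s(t)-1$.

We will often use two elementary bounds. Changing each $e^{-iH_s\tau}$ by at most $\delta$ in operator norm changes $W$ by at most $2M\delta$. Moreover, $\|e^{-iH\tau}-e^{-iH'\tau}\|\le\tau\|H-H'\|$.

\subsection{The simulation task}

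The pattern and $\nu$ are fixed. Given the Hamiltonian, $\tau$ and a precision, the task is to estimate $W$ to that additive precision. An algorithm is efficient if its cost is polynomial in the input length, $\tau\max_s\|H_s\|$ and the inverse precision.

A one-clean-qubit computer applies a circuit $\mathcal C$ to a pure qubit, labeled 0, and $n$ maximally mixed qubits. It then measures $Z_0$, whose mean is
\be
q=\tr\big(\mathcal C^\dagger Z_0\,\mathcal C\,Z_0\big).
\label{eq:q}
\ee
Here $\tr$ denotes the normalized trace. DQC1 allows polynomially many runs and polynomial-time classical processing. Estimating $q$ to inverse-polynomial precision is therefore DQC1-complete. The model can also estimate the normalized trace of any circuit \cite{Knill1998,Shor2008}.

\section{Encoding Method}
\label{sec:method}

Given $\mathcal C$ and $\epsilon>0$, we construct a chain \eqref{eq:chain} whose coherence determines $q$ to within $O(\epsilon)$. We first run $\mathcal C$ with global pulses on qubits that may be missing. We then replace the pulses by an autonomous clock, and finally derive all the required interactions from one Ising bond. The ingredients adapted from earlier work are frequency-selective global control \cite{Lloyd1993}, the Feynman--Peres clock \cite{Feynman1986,Peres1985}, induced paths in the hypercube \cite{Kautz1958}, mediator gadgets \cite{Oliveira2008} and the star-to-chain mapping \cite{Wilson1975}.

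We choose units with $\tau=2\pi$, and set
\be
t_f=2\pi M,\qquad T=t_f-\pi/2 .
\ee
Parameters are fixed one after another. ``Large enough'' always means at least some polynomial in the circuit size, $1/\epsilon$ and the earlier parameters, and ``small enough'' means the inverse of such a polynomial. The number of stages is constant, so all parameters remain polynomial. Constants in $O(\cdot)$ depend only on $\nu$ and $M$.

\subsection{Averaging of Fast Terms}

We need two standard estimates of rotating-wave and Schrieffer--Wolff type \cite{Burgarth2022,Bravyi2011}. First, let $H(t)$ and $H'(t)$ generate $\cU(t)$ and $\cU'(t)$, and suppose that $\|\int_0^{t'}(H'-H)\|\le\delta$ for all $t'\le t$. Integrating $\cU^\dagger\cU'-1=-i\int\cU^\dagger(H'-H)\cU'$ by parts gives
\be
\|\cU(t)-\cU'(t)\|\le\delta\Big[1+\int_0^t(\|H\|+\|H'\|)\Big].
\label{eq:rwa}
\ee

Second, let $K$ be Hermitian with integer eigenvalues. Any operator splits as $O=\sum_kO_k$ with $[K,O_k]=kO_k$. Consider
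\be
H=\lambda^2K+\lambda G+B,\qquad G_0=0,
\ee
with $\lambda$ a positive integer and $b=\max(1,\|G\|,\|B\|)$. Then
\begin{gather}
\big\|e^{-2\pi iH}-e^{-2\pi iH_{\rm eff}}\big\|=O(b^4/\lambda),\nonumber\\
H_{\rm eff}=B_0+\sum_{k>0}\frac{[G_k,G_{-k}]}{k}.
\label{eq:avg}
\end{gather}
To prove this, define
\be
\mathcal I(O)=\sum_{k\ne0}\frac{O_k}{k}
=\frac{i}{2\pi}\int_0^{2\pi}\!(\theta-\pi)e^{iK\theta}Oe^{-iK\theta}d\theta ,
\ee
so that $[K,\mathcal I(O)]=O-O_0$ and $\|\mathcal I(O)\|\le\pi\|O\|/2$. Put $Y_1=-\mathcal I(G)$, $Y_2=-\mathcal I(B+GY_1)$ and $Y=1+Y_1/\lambda+Y_2/\lambda^2$. Since $H_{\rm eff}=(B+GY_1)_0$, the orders $\lambda$ and $1$ cancel in $HY-Y(\lambda^2K+H_{\rm eff})$. The remainder is
\be
\frac{GY_2+BY_1-Y_1H_{\rm eff}}{\lambda}+\frac{BY_2-Y_2H_{\rm eff}}{\lambda^2},
\ee
of norm $O(b^4/\lambda)$. Duhamel's formula now gives Eq.~\eqref{eq:avg}, because $\|Y-1\|=O(b^2/\lambda)$, $[K,H_{\rm eff}]=0$ and $e^{-2\pi i\lambda^2K}=1$.

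\subsection{Pulse-Based Gates on Unreliable Qubits}

Our qubits will be \emph{pairs} of fermionic modes $d_j,e_j$, each mode being occupied independently with probability $\nu$. Define
\be
z_j=d_j^\dagger d_j,\quad Z_j=1-2z_j,\quad X_j=d_j^\dagger e_j+e_j^\dagger d_j .
\ee
Operators of different pairs commute. With probability $\alpha$ a pair holds one particle. It is then \emph{active}, and forms a maximally mixed qubit. Otherwise it is \emph{inert}: $X_j=0$ and $z_j$ is frozen.

We use \emph{work pairs} $j=0,\dots,n'$ with $n'=n\mu$. Pair 0 represents the measured qubit, and in this subsection we assume it is active. Every other qubit of $\mathcal C$ is assigned $\mu$ candidate pairs. We take $\mu=O(\log(n/\epsilon))$ such that $n(1-\alpha)^\mu\le\epsilon$. Except with probability $\epsilon$, each qubit then has an active candidate.

\subsubsection{Selection of the first active candidate}

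The primitive gates are $e^{-i\theta Z_j}$, $e^{-i\theta Y_j}$ and $e^{-i\theta Z_0Z_j}$, each replaced by the identity if pair $j$ is inert. We write $\mathcal C$ in terms of one-qubit gates and $ZZ$ rotations involving qubit 0. A one-qubit gate is applied to all the candidates of its qubit.

For a $ZZ$ rotation, observe that $e^{-i\pi Z_0Z_i/2}e^{i\pi Z_i/2}$ equals $Z_0$ if pair $i$ is active and $1$ if it is inert. Conjugation with a Hadamard gate on qubit 0 gives an operation $\mathcal X_i$ equal to $X_0$ or $1$, respectively. Start from the primitive $\mathcal Z(\theta)=e^{-i\theta Z_0Z_j}$. For each earlier candidate $i$ of the same qubit, substitute
\be
\mathcal Z(\theta)\ \to\ \mathcal Z(\theta/2)\,\mathcal X_i\,\mathcal Z(\theta/2)\,\mathcal X_i .
\ee
This echo cancels the rotation if $i$ is active and preserves it otherwise. The product over all candidates $j$ thus rotates only the first active one. It uses $O(2^\mu)$ primitives, a polynomial number. When every qubit has an active candidate, the whole sequence applies $\mathcal C$ to the selected pairs and one-qubit unitaries to the others.

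\subsubsection{Global pulses}

The primitives are generated by $H_{\rm w}+E(t)$, with
\begin{gather}
H_{\rm w}=\tfrac12\Omega\sum_{j=0}^{n'}\kappa_jX_j,\nonumber\\
E(t)=E_0(t)Z_0+[E_1(t)+E_2(t)Z_0]\sum_{j=1}^{n'}Z_j .
\end{gather}
Here $\kappa_0=n'+1$ and $\kappa_j=j$ for $j\ge1$. We take $\Omega$ to be a multiple of 4, so that $e^{-iH_{\rm w}T}=\pm1$ for each set of active pairs.

In the frame of $H_{\rm w}$, the operator $Z_j$ becomes $Z_j\cos\Omega\kappa_jt+Y_j\sin\Omega\kappa_jt$ on an active pair and stays constant on an inert one. Divide $[2T/5,3T/5]$ into slots of length $\Delta$, one per primitive, and set $E=0$ elsewhere. The choice $E_1=(2\theta/\Delta)\cos\Omega\kappa_jt$ has nonoscillating part $\theta Z_j/\Delta$ if $j$ is active, and zero otherwise. A sine gives $Y_j$ instead, and $E_0$ acts in the same way on pair 0. For the two-qubit primitive we choose
\be
E_2=(4\theta/\Delta)\cos(\Omega\kappa_0t)\cos(\Omega\kappa_jt).
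\ee
Since $\kappa_i+\kappa_j<2\kappa_0$ for $i,j\ge1$, its nonoscillating part is $\theta Z_0Z_j/\Delta$ if $j$ is active, and zero otherwise.

All other terms have frequency at least $\Omega$, and Eq.~\eqref{eq:rwa} makes them negligible for $\Omega$ large enough. Short linear ramps at the slot edges then make $E(t)$ Lipschitz continuous at a negligible cost. If $\mathcal V(t)$ is the resulting propagator and $q(t)=\tr(\mathcal V^\dagger Z_0\mathcal VZ_0)$, the average over the occupations of pairs $1,\dots,n'$ satisfies
\be
|\mathbb E\,q(T)-q|\le3\epsilon .
\label{eq:qT}
\ee
Without the drive, or if pair 0 is inert, $q(T)=1$.

\subsection{Autonomous Clock}
\label{sec:clock}

\subsubsection{A large spin as pulse generator}

Introduce clock levels $\ket{i}$, $i=0,\dots,L$, with Hamiltonian $H_{\rm c}=\sum_i\gamma_i(\ket{i+1}\!\bra{i}+\hc)$ and
\be
\gamma_i=\frac{\pi}{2T}\sqrt{(i+1)(L-i)} .
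\ee
This is $\pi S_x/T$ for a spin $L/2$. In the state $\chi(t)=e^{-iH_{\rm c}t}\ket{0}$ the level $i$ is binomially distributed. Hence $i/L$ has mean $\zeta(t)=\sin^2(\pi t/2T)$ and variance at most $1/4L$.

Define the operator function $F$ by $F(\zeta(t))=E(t)$ for $0\le t\le T$. It vanishes outside $(1/3,2/3)$, because $\sin^2(\pi/5)>1/3$, and it has a polynomial Lipschitz constant $\ell$. Let
\begin{gather}
\tilde H=H_{\rm c}+H_{\rm w}+\sum_i\ket{i}\!\bra{i}\otimes F(i/L),\nonumber\\
P=(\ket{0}\!\bra{0}+\ket{L}\!\bra{L})\otimes Z_0 .
\end{gather}
We extend $\mathcal V(t)$ up to $t_f$ as the propagator of $H_{\rm w}+F(\zeta(t))$. For any work state $\psi$, Duhamel's formula and the variance bound give
\be
\big\|e^{-i\tilde Ht}\ket{0}\psi-\chi(t)\otimes\mathcal V(t)\psi\big\|
\le\delta_L=\frac{t_f\ell}{2\sqrt L}.
\label{eq:semi}
\ee
Starting from $\ket{L}$, the same holds with $\zeta$ replaced by $1-\zeta$, which plays the pulses in reverse order. The Hamiltonian is real, so the reversed propagator at time $T$ is the transpose of $\mathcal V(T)$. It gives the same $q(T)$.

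With $\rho_{\rm w}$ the state of the work pairs, define
\begin{gather}
C(t)=\Tr\big[(1\otimes\rho_{\rm w})\,Pe^{i\tilde Ht}Pe^{-i\tilde Ht}\big],\nonumber\\
R(t)=\int_0^{t_f-t}y(t')\,y(t'+t)\,dt' .
\end{gather}
Then $R(T)=\pm\pi/2$ for every pulse pattern. A superscript 0 will denote quantities evaluated with $F=0$.

The probability of finding $\chi(t)$ at an end level is $\varpi=\zeta^L+(1-\zeta)^L$. By Eq.~\eqref{eq:semi}, each end level contributes $\varpi(t)\,\mathbb E\,q(t)$ to $C(t)$, with its own pulse order and an error of at most $2\delta_L\sqrt\varpi+\delta_L^2$. The average now includes pair 0.

We have $T<t_f\le4T/3$, and $\cos\theta\le e^{-\theta^2/2}$ for $|\theta|\le\pi/2$. Up to an exponentially small term, $\varpi$ is therefore bounded on $[0,t_f]$ by two Gaussians of width $O(L^{-1/2})$, centered at $0$ and $T$. The error above integrates to $O((\ell+\ell^2)/L)$. Both $R(t)$ and $q(t)$ are Lipschitz, the latter with constant $\Omega\kappa_0$. Replacing them by their values at the two centers costs $O(\Omega\kappa_0/L)$.

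The peak at $0$ cancels in $C^0-C$, and so does the peak at $T$ when pair 0 is inert. Up to an exponentially small tail, the peak at $T$ has area
\be
I_L=\int_0^{2T}\zeta^L\,dt=2T\,4^{-L}\binom{2L}{L}\ge\frac{T}{\sqrt L}.
\ee
This dominates the errors for $L$ large enough, and Eq.~\eqref{eq:qT} yields
\be
\int_0^{t_f}\!R\,(C^0-C)\,dt=2\alpha R(T)I_L\,(1-q+\epsilon'),
\label{eq:peak}
\ee
with $|\epsilon'|\le4\epsilon$.

\subsubsection{Binary encoding of the clock}

A mixed bath contains a working clock with appreciable probability only if the clock occupies few modes. We encode it in $m=2(p+3)=O(\log L)$ \emph{clock pairs}, taking $L=3\cdot2^p+5$.

First we build a path $\mathbf g_0,\dots,\mathbf g_L$ of strings of $p+3$ bits, with one bit flipped per step. Three of the bits follow
\be
000,\,100,\,110,\,111,\,011,\,001,\,000,\,100,\,110 .
\nonumber
\ee
They pause at $111$, $011$ and $001$, while the other $p$ bits run through a Gray code forwards, backwards and forwards. All the strings are distinct. Every bit is flipped within the first $2^p+2$ steps, and again within the last $2^p+2$.

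Let $\mathbf c$ be the string of the $z_j$ of the clock pairs. Level $\ket{i}$ is $\mathbf c=(\mathbf g_i,\mathbf g_i)$, and \emph{bridge} $i$ is $(\mathbf g_{i+1},\mathbf g_i)$. The only levels one flip away from bridge $i$ are $i$ and $i+1$. Set $K(\mathbf c)=0$ on levels and $K=-k_i$ on bridge $i$, where $k_i=\lceil Q^2/\gamma_i\rceil$. On the remaining strings, set $K$ equal to a large integer $k_\infty$ for odd weight and to $2k_\infty$ for even weight.

The work and clock pairs together form the \emph{register}, with Hamiltonian
\begin{align}
H_s^{\rm R}&=H_{\rm w}+\lambda Q\sum_{j\in{\rm clock}}X_j+V,\label{eq:HR}\\
V&=\lambda^2K+saP+\sum_i\ket{i}\!\bra{i}\big[F(i/L)-\gamma_i-\gamma_{i-1}\big].\nonumber
\end{align}
The weak coupling $a$ is specified below, and it is fixed before $Q$, $k_\infty$ and $\lambda$.

Apply Eq.~\eqref{eq:avg} with $G=Q\sum_{\rm clock}X_j$. Every flip changes $K$, so $G_0=0$. In the block $K=0$ the second-order term is
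\be
\sum_i\frac{Q^2}{k_i}\big(\ket{i}+\ket{i+1}\big)\big(\bra{i}+\bra{i+1}\big)+O\Big(\frac{m^2Q^2}{k_\infty}\Big),
\ee
where a level is omitted from term $i$ if the pair linking it to the bridge is inert. Moreover, $|Q^2/k_i-\gamma_i|\le\gamma_i^2/Q^2$. For $Q$, $k_\infty$ and $\lambda$ large enough, the dynamics splits into three cases, up to any prescribed inverse-polynomial error.
\begin{enumerate}
\item If $K\ne0$, the evolution does not depend on $s$ or $F$.
\item If $K=0$ and some clock pair is inert, the path is cut near both ends. The segments containing $0$ and $L$ have at most $2^p+1<L/3$ steps, so they do not meet $F$. The other segments do not depend on $s$.
\item If $K=0$ and all clock pairs are active, the Hamiltonian is $\tilde H+saP$. Each level has initial weight $(\alpha/2)^m$.
\end{enumerate}
Only the last case contributes to the difference $W_{\rm R}-W_{\rm R}^0$ of the register coherences with and without $F$.

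\subsubsection{Readout by the sensor}

In that case the Dyson series gives
\be
\cU-\bU=-ia\,e^{-i\tilde Ht_f}\!\int_0^{t_f}\!y(t)e^{i\tilde Ht}Pe^{-i\tilde Ht}dt+O(a^2).
\ee
The Hermitian part of $\bU^\dagger\cU$ is $1-\frac12(\cU-\bU)^\dagger(\cU-\bU)$. The state is maximally mixed for given pair occupations, so $C(t)$ is real and even. The contribution to $\re W_{\rm R}$ is thus a constant minus $a^2(\alpha/2)^m\int RC\,dt$, up to $O(a^3)$. For $a$ small enough, Eq.~\eqref{eq:peak} gives
\begin{gather}
\re(W_{\rm R}-W_{\rm R}^0)=\eta\,(1-q+\epsilon'),\qquad|\epsilon'|\le5\epsilon,\nonumber\\
\eta=2\alpha a^2(\alpha/2)^mR(T)I_L .
\label{eq:signal}
\end{gather}
Since $m=O(\log L)$, the factor $|\eta|$ is inverse polynomial. The reference value $W_{\rm R}^0$ is classically computable: for $F=0$ the pairs $1,\dots,n'$ decouple, leaving a space of polynomial dimension $4^{m+1}$.

\subsection{Generation of the Potential}

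The potential $V$ is a many-body operator, but it is a function of the single integer
\be
\varphi=\sum_{j=1}^{n'}z_j+(n'+1)(z_0+2s+4\mathbf c)\equiv b_*s+\sum_jb_jz_j ,
\ee
where $\mathbf c$ is read as a binary number. The weights $b_*,b_j$ are positive integers, and $\varphi$ takes $\Phi=4(n'+1)2^m$ values, a polynomial number. Equation~\eqref{eq:HR} thus has the form $H_X+V(\varphi)$, with $H_X=\sum_j\Gamma_jX_j$. We now produce an arbitrary $V(\varphi)$ as a dispersive shift, using only two-body terms.

Add a maximally mixed two-level system with excited projector $f$ and ladder operators $f^\pm$. For each value of $\varphi$ with $V(\varphi)\neq0$, add $N_c$ \emph{memory pairs}. Number all of them $r=1,2,\dots$, and let $\varphi_r$ be the value to which pair $r$ belongs. Define
\be
\varsigma_r^+=d_r^\dagger e_r,\quad w_r=\frac{2V(\varphi_r)}{\alpha N_c},\quad k_r=r\operatorname{sgn}w_r .
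\ee
With $\omega_r=\lambda_2^2\varphi_r+\lambda_1^2k_r$ and $g_r=\lambda_1\sqrt{k_rw_r}$, consider the star Hamiltonian
\be
H_s^{\rm S}=H_X+\lambda_2^2f\varphi+\sum_r\big[\omega_rz_r+g_r(f^+\varsigma_r^-+\hc)\big].
\label{eq:star}
\ee
The integers $N_c$, $\lambda_1$ and $\lambda_2$ are chosen large enough, in this order.

Apply Eq.~\eqref{eq:avg} for each $s$, with $\lambda=\lambda_2$, $G=0$ and $K=f\varphi+\sum_r\varphi_rz_r$. A flip $X_j$ conserves $K$ only if $f=0$, while $f^+\varsigma_r^-$ changes it by $\varphi-\varphi_r$. If $\Pi_r$ projects on $\varphi=\varphi_r$, the result is
\be
(1-f)H_X+\sum_r\big[\lambda_1^2k_rz_r+g_r\Pi_r(f^+\varsigma_r^-+\hc)\big].
\ee
Apply Eq.~\eqref{eq:avg} again, with $\lambda=\lambda_1$ and $K=\sum_rk_rz_r$. The $|k_r|$ are distinct, so no cross terms appear, and we obtain
\be
(1-f)\Big[H_X+\sum_rw_r\Pi_r\varsigma_r^+\varsigma_r^-\Big]-f\sum_rw_r\Pi_r\varsigma_r^-\varsigma_r^+ .
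\ee

Now $f$ and the memory occupations are conserved. The projectors $\varsigma_r^+\varsigma_r^-$ are independent Bernoulli variables of mean $\alpha/2$, and so are the $\varsigma_r^-\varsigma_r^+$. At each $\varphi$, either sum over $r$ therefore has mean $V(\varphi)$ and variance at most $2V(\varphi)^2/\alpha N_c$. Its expected distance from $V$ in operator norm is at most $\|V\|\sqrt{2\Phi/\alpha N_c}$.

The sector $f=0$ thus reproduces the register, and the sector $f=1$ evolves under the diagonal operator $-V$. To any prescribed inverse-polynomial accuracy,
\be
W_{\rm S}\simeq\tfrac12(W_{\rm R}+W_{\rm D}),\qquad W_{\rm D}=\big\langle e^{iaP\int y\,dt}\big\rangle .
\label{eq:WS}
\ee
The average is taken in the initial register state, and is classically computable.

\subsection{Reduction to a Single Ising Bond}

\subsubsection{One interacting term}

Represent the two-level system by two modes $f_0,f_1$, with $f=f_1^\dagger f_1$ and $f^+=f_1^\dagger f_0$. Let $\xi=\cos2\vartheta$ be the inverse of a large odd integer, with $0<\vartheta<\pi/4$. Define the modes
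\begin{gather}
c_1=f_0\cos\vartheta-f_1\sin\vartheta,\quad c_2=f_0\sin\vartheta+f_1\cos\vartheta,\nonumber\\
\sqrt U\,c_3=\lambda_2\sum_j\sqrt{b_j/\xi}\;d_j+\sum_r\sqrt{2g_r}\,(d_r+e_r),
\end{gather}
where $U$ is fixed by normalization. With $n_x=c_x^\dagger c_x$ and $A=-\lambda_2^2b_*/\xi$, let
\begin{align}
H_s^{\rm I}={}&\lambda_3^2K+H_X+\sum_r\omega_rz_r\nonumber\\
&+U\Big(n_2-\frac{1-\xi}{2}\Big)n_3+sAn_1 .
\label{eq:HI}
\end{align}
Here $K$ is a sum of single-mode energies. It assigns $0$ to $f_0$ and $1$ to $f_1$. Listing all pairs as $l=1,2,\dots$, it assigns $3l$ to both modes of pair $l$, except that the mode $d_r$ of a memory pair gets $3l+1$. For each $s$, the only nonquadratic term is $Un_2n_3$.

The number $n_1+n_2$ is conserved. If it is $0$ or $2$, then $n_1$ is constant. Since $A$ is an integer, the two branches have the same propagator and the coherence is $1$. With probability $\alpha$ we have $n_1=1-n_2$, and
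\be
n_2-\frac{1-\xi}{2}=\xi f+\frac{\sqrt{1-\xi^2}}{2}(f^++f^-).
\ee
Apply Eq.~\eqref{eq:avg} with $\lambda=\lambda_3$ and $G=0$. Energies of different pairs differ by at least 2, so the second line of Eq.~\eqref{eq:HI} averages to
\begin{align}
&\lambda_2^2f\varphi+\sqrt{1-\xi^2}\sum_rg_r(f^+\varsigma_r^-+\hc)\nonumber\\
&+2\xi f\sum_rg_r(d_r^\dagger d_r+e_r^\dagger e_r)+sA\frac{1+\xi}{2}.
\end{align}
The last term is an integer, because $1/\xi$ is odd, and it drops out of the propagator. The rest reproduces Eq.~\eqref{eq:star} up to $O(\xi\sum_rg_r)$. Taking $1/\xi$ and then $\lambda_3$ large enough,
\be
W_{\rm I}\simeq1-\alpha+\alpha W_{\rm S}.
\label{eq:WI}
\ee

\subsubsection{Nearest-neighbor form}

The quadratic part of Eq.~\eqref{eq:HI} on the pair modes is a real symmetric matrix. An orthogonal change of modes, with $c_3$ as the first mode, makes it tridiagonal. Householder reduction does this in polynomial time. It is backward stable \cite{Golub}, so rounding amounts to a negligible change of the Hamiltonian. The initial state depends only on the total particle number and is unaffected by the change of modes.

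We obtain a dimer $c_1,c_2$ and a chain $c_3,c_4,\dots$, joined only by $Un_2n_3$. The hopping $J_x$ between sites $x$ and $x+1$, for $x\ne2$, can be made nonnegative by sign changes. At a negligible cost we can also make it at least inverse polynomial.

\subsubsection{Uniform couplings}

Insert a spacer site in every bond except $(2,3)$, and put the same hopping $J=\lambda_4Q'$ on all bonds, including $(2,3)$. Let $k_x=\lceil Q'^2/J_x\rceil$. Add local fields $\lambda_4^2K$, where $K$ assigns $2k_1$ to sites 1 and 2, $k_1$ to their spacer, $0$ to each site $x\ge3$, and $-k_x$ to the spacer following it.

Neighbors have different $K$, so Eq.~\eqref{eq:avg} applies with $\lambda_4G$ equal to the hopping term. The second-order term is quadratic, and contains only on-site shifts and hoppings between next-nearest neighbors of equal $K$. It gives the hopping $Q'^2/k_x\simeq J_x$ across each spacer. The shifts on the original sites are known, and we subtract them from the local fields. No spacer has the same $K$ as an original site. The remaining terms therefore involve spacers alone and cancel in $\bU^\dagger\cU$.

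For $Q'$ and then $\lambda_4$ large enough, the new chain has $W\simeq W_{\rm I}$. After renumbering the sites, the Jordan--Wigner transformation turns it into Eq.~\eqref{eq:chain}.

\section{Results and Analysis}
\label{sec:results}

\subsection{Decoherence}

Our main result is the following.

\emph{For every fixed rational $\nu\in(0,1)$ and every fixed pulse pattern, estimating $W$ for the environments \eqref{eq:general} is in DQC1. Estimating $\re W$ or $|W|$ is DQC1-hard already for the chains \eqref{eq:chain}.}

\paragraph{Hardness.}
Choose the accuracies after Eq.~\eqref{eq:signal} so that their total error in $W$ is below $\epsilon\alpha|\eta|/2$. Equations \eqref{eq:signal}, \eqref{eq:WS} and \eqref{eq:WI} give
\be
\re W=W_{\rm ref}+\frac{\alpha\eta}{2}(1-q+\epsilon'),\qquad|\epsilon'|\le6\epsilon,
\label{eq:main}
\ee
with $W_{\rm ref}=1-\alpha+\frac{\alpha}{2}\re(W_{\rm R}^0+W_{\rm D})$. The chain, $W_{\rm ref}$ and $\eta$ are computable in polynomial time. The quantities $N$, $\|H_s\|$ and $1/|\eta|$ are polynomially bounded. One estimate of $\re W$ to precision $\epsilon\alpha|\eta|/2$ thus determines $q$ to within $7\epsilon$.

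To first order in $a$, the effective register dynamics gives $W_{\rm R}=1-ia\langle P\rangle\int y\,dt$, because the initial state is stationary. In $W_{\rm D}$ this term has the opposite sign. Hence $W=1+O(a^2)$ and $|W|-\re W=O(a^4)$. For $a$ small enough this is negligible in Eq.~\eqref{eq:main}, so $|W|$ is equally hard to estimate.

\paragraph{Simulation with one clean qubit.}
Trotter's formula \cite{Lloyd1996} and swap gates approximate $\bU^\dagger\cU$ by a polynomial circuit $\mathcal G$ of nearest-neighbor gates that conserve $\sum_xn_x$. For $\nu=1/2$ it remains to estimate $\tr\mathcal G$, as in Ref.~\cite{Poulin2004}.

For other $\nu$ we use a many-to-one encoding in the spirit of Ref.~\cite{Jordan2009}. Round $\nu$ to $k/2^\beta$, which changes $W$ by $O(N2^{-\beta})$, so a logarithmic $\beta$ suffices. Replace each spin by a $\beta$-bit label, read as $n_x=1$ if it is below $k$. On two labels $(u,u')$ of equal type, a gate acts by its corresponding phase. On labels of different type, it acts by its $2\times2$ block on the span of $(u,u')$ and $(u',u)$.

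These gates preserve the ordered list of labels of each type. The lifted circuit is therefore a direct sum in which the block of $\mathcal G$ with $N_1$ excited spins appears $k^{N_1}(2^\beta-k)^{N-N_1}$ times. Its normalized trace is $\Tr(\rho_B\mathcal G)$ for the rounded $\nu$. Each lifted gate acts on $2\beta$ qubits, and so has a polynomial-size decomposition without ancillas \cite{Barenco1995}. Trace estimation completes the proof.

\paragraph{Optimality of the model.}
Removing either kind of bath coupling leads to known solvable cases. Without flip-flop terms all operators commute, and for arbitrary $U_{xx'}$,
\be
W=\prod_x\big(1-\nu+\nu e^{-iA_x\int y\,dt}\big).
\ee
Adding more impurities with only $S_zI_z$ couplings thus never produces a hard problem. A chain without Ising bonds is a free-fermion system \cite{Rossini2007,Rossini2008}. In terms of its $N\times N$ one-particle propagators $\mathsf u$ and $\bar{\mathsf u}$,
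\be
W=\det\big[(1-\nu)1+\nu\,\bar{\mathsf u}^\dagger\mathsf u\big].
\ee
Finally, for $\nu=0$ or $1$ the bath state is an eigenstate of both $H_s$, and $W$ is a known phase. Unless DQC1 can be simulated classically, neither the single Ising bond nor the range of $\nu$ can be improved.

\paragraph{Correlation functions.}
Include the sensor as a site $S$ of the chain, with $H=H_0+An_Sn_1$. For $\nu=1/2$ and the Ramsey sequence,
\be
\tr[X_S(\tau)X_S]=\re W,\qquad \tr[c_S(\tau)c_S^\dagger]=W/2 .
\ee
The infinite-temperature autocorrelation of the end spin of a static nearest-neighbor qubit chain is therefore DQC1-hard. In fermionic form, $H$ is an impurity model with two quartic terms on four modes. This reduces the logarithmic impurity size in Theorem~7 of Ref.~\cite{RealTime2026} to a constant.

\subsection{Purity}

We next attach the bath to the NV--NV configuration of Ref.~\cite{Source}. A second NV center couples only to the sensor, through $A'Z\otimes Z'$, and receives the same pulses. The pair starts in $\ket{+}\ket{-}$. This coupling is unchanged by simultaneous $\pi$ pulses and commutes with the sensor--bath Hamiltonian. For $A'M\tau=\pi/4$ it produces a maximally entangled state, which the bath dephases by the factor $W$.

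We also include white noise, with visibility $v\in[1/3,1]$ given as part of the input. In suitable local bases the state of the pair is
\be
\rho=\tfrac14\big[1+vZ\otimes Z+v|W|(X\otimes X-Y\otimes Y)\big].
\label{eq:pair}
\ee
The joint purity exceeds the product of the individual purities by $v^2(1+2|W|^2)/4$. Estimating this indicator of correlations is thus DQC1-complete.

\subsection{Peres--Horodecki criterion}

The smallest eigenvalue of the partial transpose of Eq.~\eqref{eq:pair} is $(1-v-2v|W|)/4$. The pair is entangled exactly when it is negative \cite{Peres1996,Horodecki1996}. For $v=1/(1+2w_*)$ the eigenvalue equals $v(w_*-|W|)/2$, and bisection in $w_*\in[0,1]$ recovers $|W|$. Deciding whether the two NV centers are entangled, given an inverse-polynomial margin on this eigenvalue, is therefore DQC1-complete.

A single sensor, in contrast, never becomes entangled with the bath. Since $\rho_B$ commutes with $\cU$ and $\bU$, the joint state is block diagonal in a common eigenbasis of $\rho_B$ and $\cU\bU^\dagger$, and hence separable. This is an instance of a known criterion \cite{Poulin2004,Roszak2015}. The absence of sensor--bath entanglement thus gives no assurance that the sensor is easy to simulate.

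\subsection{CHSH inequalities}

The maximal CHSH value of a two-qubit state is $2\sqrt{t_1^2+t_2^2}$, where $t_1,t_2$ are the two largest singular values of its correlation matrix \cite{Horodecki1995}. For Eq.~\eqref{eq:pair},
\be
S_{\max}=2v\sqrt{1+|W|^2}.
\ee
With $v=(1+w_*^2)^{-1/2}$, a violation occurs exactly when $|W|>w_*$. Deciding it with an inverse-polynomial margin is again DQC1-complete.

The optimization over settings matters. For real $W$, the only nonzero correlations in the original Pauli axes are $XX$, $YZ$ and $ZY$. A CHSH sum of Pauli measurements contains at most two of them, and cannot exceed 2 even when $v=W=1$. The 36 Pauli combinations tested in Ref.~\cite{Source} can therefore miss a violation even on ideal hardware.

\section{Conclusion}
\label{sec:conclusion}

We have shown that simulating Ramsey and Hahn-echo experiments in a uniformly polarized secular spin bath has exactly the power of one clean qubit. A uniform chain with local fields becomes as hard as the most general such bath once a single Ising bond is present. The same classification holds for the purity, Peres--Horodecki and CHSH tests on a pair of NV centers. An efficient classical algorithm for any of these tasks would simulate every DQC1 computation.

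These are worst-case statements. The hard instances use designed fields and couplings, ideal pulses, and a precision given by a high-degree inverse polynomial, so they are not a proposal for present devices. We have not shown hardness at constant precision, or for typical dipolar baths in diamond. Both questions remain open.

\end{document}
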